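\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathrm d}

\title{Finiteness of the set of knotted tori in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all $p,q\ge1$ and $m$ for which the \emph{knotted tori}, i.e.\ the smooth embeddings $S^p\times S^q\to S^m$, fall into finitely many isotopy classes. Cencelj, Repov\v s and M.~Skopenkov did this in the 2-metastable range with $m>2p+q+2$. M.~Skopenkov extended the result to all $m>2p+q+2$, where knotted tori form a group. We impose no restriction on the dimensions. In codimension at least $3$ our answer follows from a more general one.

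\smallskip
\textbf{Theorem.} Let $N$ be an $n$-manifold obtained from spheres by products and connected sums, and let $m\ge n+3$. Then the set of isotopy classes of embeddings $N\to S^m$ is finite if and only if the Betti numbers of $N$ satisfy three explicit conditions. These conditions imply finiteness for every closed connected orientable $N$.

\smallskip
The proof uses no group structure on embeddings. It studies the exterior of an embedding by means of Lie models, arithmetic groups and surgery.
\end{abstract}

\maketitle

\section{Introduction}

The Knotting Problem asks for the set $E^m(N)$ of isotopy classes of embeddings of a manifold $N$ into $S^m$. A full answer usually involves unknown homotopy groups of spheres, so one first asks \emph{whether $E^m(N)$ is finite}. All manifolds, embeddings and isotopies below are smooth. We begin with the known cases.

\smallskip
\textbf{Knots.} For spheres the question was settled by Haefliger.

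\begin{theorem}[{\cite[Corollary 6.7]{Hae66A}}]
Let $m\ge q+3$. The set $E^m(S^q)$ is infinite exactly when $q\equiv3\pmod4$ and $2m\le 3q+3$.
\end{theorem}

\textbf{Links.} In codimension at least $3$, links fit into an exact sequence with homotopy groups of wedges of spheres \cite{Hae66C}. Crowley, Ferry and M.~Skopenkov \cite{CFS14} computed this sequence rationally. Their finiteness criterion asks whether a linear equation has a solution in an explicit set $FCS(a,b)\subset\Z^2$.

\smallskip
\textbf{Knotted tori.} Let $1\le p\le q$; the case $p=0$ is that of links. For $m\ge p+\frac32q+2$ knotted tori are classified modulo local knots \cite{ASk02}. Cencelj, Repov\v s and M.~Skopenkov \cite{CRS12} treated the range
\[
p+\tfrac43q+2<m<p+\tfrac32q+2,\qquad m>2p+q+2.
\]
There $E^m(S^p\times S^q)$ is infinite exactly when $4$ divides $q+1$ or $p+q+1$. They asked whether the two lower bounds on $m$ can be removed. M.~Skopenkov \cite[Theorem 1.4]{MSk15} found a criterion without the first one. A.~Skopenkov \cite{ASk20} then described the group of knotted tori up to an extension problem.

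All three papers need $m>2p+q+2$, which is what makes the parametric connected sum well defined. For $p+q+3\le m\le 2p+q+2$ below the metastable range only special cases have been classified; see \cite[Remark 1.8(b)]{ASk20}. Our main result covers all dimensions.

Given integers $a,b$, let $F(a,b)$ consist of the pairs of integers $i\ge0$, $j\ge2$ that satisfy one of the following conditions:
\begin{itemize}
\item $j=2$ and $i+a\lfloor i/2\rfloor+b$ is even;
\item $i=2$ and $j+b\lfloor j/2\rfloor+a$ is even;
\item $i,j\ge3$, where $(4,3)$ is excluded for even $b$ and $(3,4)$ is excluded for even $a$.
\end{itemize}
In the region $i\ge1$, $j\ge2$ this is the set $FCS(a,b)$ of \cite[Table 1]{CFS14}.

\begin{theorem}\label{tori}
Let $1\le p\le q$, and let $k=m-p-q\ge1$.

\textup{(a)} For $k\ge3$ the set $E^m(S^p\times S^q)$ is infinite if and only if at least one of the following holds:
\begin{itemize}
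\item[(i)] some $d\in\{p,q,p+q\}$ satisfies $d\equiv3\pmod4$ and $d\ge2k-3$;
\item[(ii)] $k$ is odd and $k-1\in\{p,q\}$;
\item[(iii)] $(k-2)i+(k+p-2)j=m-3$ for some $(i,j)\in F(k,k+p)$.
\end{itemize}

\textup{(b)} For $k=2$ the set is always infinite.

\textup{(c)} For $k=1$ the set is infinite if and only if $p=1$, or $p=q$ is odd, or one of $p,q$ is congruent to $3$ modulo $4$.
\end{theorem}

The substance is part (a). Part (b) is elementary, and (c) is close to the classical unknotting theorems for tori in codimension one \cite{Wa65}. We prove both for completeness.

\begin{example}
The set $E^{q+4}(S^1\times S^q)$ is finite exactly for $q=1,4,5,9$. If $p\equiv1\pmod4$, then $E^m(S^p\times S^p)$ is finite for every $m\ge2p+3$.
\end{example}

Part (a) is deduced from Theorem~\ref{main} below. That theorem gives a sufficient condition for finiteness for all closed connected orientable manifolds. The condition is also necessary for products of any number of spheres and for their connected sums. For these manifolds it answers, in codimension at least $3$, another question of \cite[\S7]{CRS12}.

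\smallskip
\textbf{Organization of the paper.} Theorem~\ref{main} is stated in \S2. In \S3 we introduce the invariant that distinguishes our examples. We prove finiteness in \S4 and construct infinite families in \S5. Theorem~\ref{tori} is derived in \S6, and \S7 lists what remains open. The Appendix proves a homotopy-theoretic lemma needed in \S4.

\section{The main idea}

Homology and cohomology have rational coefficients unless others are shown. We write $b_d$ for the Betti numbers of $N$.

\smallskip
\textbf{Isotopies and diffeomorphisms.} Suppose that $f'=hf$ for embeddings $f,f':N\to S^m$ of positive codimension and an orientation-preserving diffeomorphism $h$ of $S^m$. Then $f$ and $f'$ are isotopic, by the disc theorem applied to a disc containing $f(N)$.

\smallskip
\textbf{Notation.}

(a) Let $V$ be a finite-dimensional positively graded rational vector space. Then $\LL(V)=\bigoplus_{r\ge1}\LL^r(V)$ is the free graded Lie algebra on $V$. The bracket length $r$ is called the \emph{weight}.

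(b) The number $m$ being fixed, $D^r(V)$ is the kernel of the bracket in degree $m-3$:
\[
D^r(V)=\ker\bigl((V\otimes\LL^r(V))_{m-3}\to\LL^{r+1}(V)_{m-3}\bigr).
\]

(c) Let $N$ be a closed connected oriented $n$-manifold and $k=m-n\ge3$. Put
\[
(V_N)_j=H^{m-2-j}(N)\quad\text{for }k-2\le j\le m-3,
\]
and $(V_N)_j=0$ otherwise. By Alexander duality, $(V_N)_j=\tilde H_{j+1}(C)$ for the exterior $C$ of any embedding $N\to S^m$. The lowest component is spanned by the meridian. Let $V_N^+$ be the sum of the other components.

(d) A manifold is \emph{built from spheres} if it is obtained from spheres of positive dimension by repeatedly taking products and connected sums.

\begin{theorem}\label{main}
Let $N$ be a closed connected orientable $n$-manifold and $k=m-n\ge3$. Consider the conditions
\begin{itemize}
\item[(A)] $b_d=0$ whenever $d\equiv3\pmod4$ and $d\ge2k-3$;
\item[(B)] $D^1(V_N)=0$ if $k$ is odd, and $D^1(V_N^+)=0$ if $k$ is even;
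\item[(C)] $D^r(V_N)=0$ for all $r\ge2$.
\end{itemize}

\textup{(a)} If \textup{(A), (B), (C)} hold, then $E^m(N)$ is finite.

\textup{(b)} If $N$ is built from spheres and one of them fails, then $E^m(N)$ is infinite.
\end{theorem}

The conditions depend only on $m$ and the Betti numbers. The space $D^1$ consists of the graded symmetric tensors, so (B) has the following explicit form:
\begin{itemize}
\item[(B$'$)] Let $d+d'=m-1$ and $1\le d\le d'\le n$, with $d'<n$ if $k$ is even. Then $b_db_{d'}=0$ if $d<d'$; $b_d=0$ if $d=d'$ is odd; and $b_d\le1$ if $d=d'$ is even.
\end{itemize}

\textbf{Sketch of the proof.} Condition (A) leaves finitely many possibilities for the tubular neighborhood with its stable framing. Condition (B) does the same for the map in homology from its boundary to the exterior. Given two embeddings with the same such data, we try to extend the identity of the boundary to a rational equivalence of exteriors. Poincar\'e duality forces the obstructions into the spaces $D^r(V_N)$, so they vanish under (C). Passing from rational homotopy type to homotopy type, and then to diffeomorphism type, introduces only finite ambiguity.

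Conversely, if (A) fails, we change the exterior by surgery. If (B) or (C) fails, we place $N$ in a neighborhood of a trivial link and tie that link into a nontrivial one.

\smallskip
\textbf{Sources of the method.} Studying embeddings by surgery on the exterior is the approach of Browder and Wall \cite{Wa70}. The use of arithmetic groups follows Sullivan's finiteness theorem for closed manifolds \cite{Sul77}. The kernels $D^r$ come from the theory of links \cite{Hae66C,CFS14}.

The closest result for general manifolds is due to Fresse, Turchin and Willwacher \cite{FTW20}. For $N$ immersible in $\R^{m-2}$, they construct a finite-to-one map from the components of the space of embeddings \emph{modulo immersions} to the gauge classes of Maurer--Cartan elements in a graph complex. The spaces $D^r$ correspond to the trees in that complex. They also suggest a connection with the rational homotopy type of the complement. Their theorem concerns the homotopy fiber over one immersion and does not describe the image of the map. We do not use it.

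\section{The $\mu$-invariant}

We need two facts from rational homotopy theory. Let $X$ be a simply connected finite complex, and put $V(X)_j=\tilde H_{j+1}(X)$.

\smallskip
\textbf{Lie models} \cite[Part IV]{FHT01}. The space $X$ has a minimal model $L_X=(\LL(V(X)),\partial)$, where $\partial$ strictly increases weight. It is unique up to an isomorphism whose linear part is the identity. A continuous map is modelled by a morphism whose linear part is the induced map in homology. We have $H_j(L_X)=\pi_{j+1}(X)\otimes\Q$. The bracket gives the Whitehead product up to sign, and the linear part of a cycle is its Hurewicz image. If $X$ is a suspension, then $\partial=0$.

\smallskip
\textbf{Maps} \cite[Theorems 1.4 and 1.5]{Ber15}. Let $P$ be a finite connected simplicial complex and $(A(P),\dd)$ its algebra of rational polynomial forms. Give $\alpha\otimes\lambda\in A(P)\otimes L_X$ the degree $|\lambda|-|\alpha|$. A \emph{Maurer--Cartan element} is an element $\tau$ of degree $-1$ with
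\[
(\dd+\partial)\tau+\tfrac12[\tau,\tau]=0.
\]
The set $[P,X_\Q]$ is naturally the set of these elements modulo the \emph{gauge action} of the elements $\eta$ of degree $0$:
\begin{equation}\label{gauge}
\tau\longmapsto e^{\operatorname{ad}\eta}\tau-\sum_{j\ge0}\frac{(\operatorname{ad}\eta)^j}{(j+1)!}(\dd+\partial)\eta .
\end{equation}
The constant map corresponds to $0$. Write $\tau_r$ for the component of weight $r$. Then $[\tau_1]\in H^*(P)\otimes V(X)$ is the induced map in reduced homology.

\smallskip
The following is an analogue of the first nonvanishing Milnor invariant of a link \cite{Mi57}.

\begin{definition}
A map $l:P\to X$ has \emph{order at least $r$} if $\partial V(X)\subset\LL^{>r}$ and $l$ is represented by a Maurer--Cartan element $\tau\in A(P)\otimes\LL^{\ge r}$. In this case $\dd\tau_r=0$, and we put
\[
\mu_r(l)=[\tau_r]\in H^*(P)\otimes\LL^r(V(X)).
\]
\end{definition}

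\begin{proposition}\label{mu}
The class $\mu_r(l)$ depends only on the class of $l$ in $[P,X_\Q]$.
\end{proposition}

\begin{proof}
A change of minimal model preserves the weight filtration and acts trivially on its quotients. It remains to compare two elements $\tau,\tau'$ of weight $\ge r$ related by \eqref{gauge}. Modulo weight $>r$ we have
\[
\tau'-\tau\equiv-\dd\eta-\tfrac12[\eta,\dd\eta]-\cdots .
\]
Comparing weights $1,\dots,r-1$ in turn gives $\dd\eta_j=0$ for $j<r$. Hence $\tau'_r-\tau_r=-\dd\eta_r$.
\end{proof}

\section{Finiteness of the set of exteriors}

In this section we prove Theorem~\ref{main}(a). Fix a closed connected oriented $(m-1)$-manifold $M$, where $m\ge5$.

\begin{definition}
A \emph{filling} of $M$ is a compact simply connected $m$-dimensional submanifold $C\subset S^m$ with an orientation-preserving identification $\partial C=M$. Put
\[
K(C)=\ker\bigl(H_*(M;\Z)\to H_*(C;\Z)\bigr).
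\]
Let $\theta(C)$ be the stable framing of $M$ induced by the standard stable framing of $S^m$.
\end{definition}

Let $T$ be the closure of $S^m-C$. The Mayer--Vietoris sequence gives
\begin{equation}\label{MV}
H_d(M;\Z)\cong H_d(C;\Z)\oplus H_d(T;\Z),\qquad 0<d<m-1,
\end{equation}
and $\tilde H_d(C;\Z)=\tilde H_d(T;\Z)=0$ for all other $d$. In particular, $H_*(C;\Z)=H_*(M;\Z)/K(C)$.

\begin{theorem}\label{fill}
Consider fillings of $M$ which have the same $K(C)$ and whose framings $\theta(C)$ are homotopic over $M-\mathrm{pt}$. If $D^r(V(C))=0$ for all $r\ge2$, then they fall into finitely many classes under diffeomorphisms fixed on $M$.
\end{theorem}

The proof rests on three lemmas. Call two fillings \emph{rationally equivalent} if there is a homotopy equivalence $C_\Q\to C'_\Q$ fixed on $M$.

\begin{lemma}[Extension Lemma]\label{ext}
If $K(C)=K(C')$ and $D^r(V(C'))=0$ for all $r\ge2$, then $C$ and $C'$ are rationally equivalent.
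\end{lemma}

\begin{lemma}[Arithmetic Lemma]\label{arith}
Rationally equivalent fillings with the same $K(C)$ fall into finitely many classes under homotopy equivalences fixed on $M$.
\end{lemma}

Let $\mathcal S(C)$ be the smooth structure set of $C$ relative to the boundary. Its elements are represented by homotopy equivalences $h:C'\to C$ that are diffeomorphisms on the boundary. The difference of the stable tangent bundles of $C'$ and $C$ is a stable bundle over $C/M$. Denote its rational Pontryagin classes by $\mathrm p_i(h)\in H^{4i}(C,M)$.

Let $\omega_i\in H^{4i-1}(SO)$ be the cohomology suspension of the $i$-th Pontryagin class; it is primitive. Suppose that $C'$ is also a filling and $h$ is fixed on $M$. Then both tangent bundles are stably trivialized, so
\begin{equation}\label{pont}
\mathrm p_i(h)=\pm\delta(g^*\omega_i).
\end{equation}
Here $g:M\to SO$ is the difference of $\theta(C')$ and $\theta(C)$, and $\delta$ is the coboundary.

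\begin{lemma}[Surgery Lemma]\label{surg}
For a filling $C$, the map
\[
(\mathrm p_i)_{4i<m}:\mathcal S(C)\to\bigoplus_{4i<m}H^{4i}(C,M)
\]
is finite-to-one. Its image is a subgroup that spans the target.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{fill} modulo the lemmas]
By Lemmas \ref{ext} and \ref{arith}, it suffices to consider the fillings $C'$ that have a homotopy equivalence $h$, fixed on $M$, to one given filling $C$ of the family. By the assumption on framings and \eqref{pont}, we have $\mathrm p_i(h)=0$ for $4i<m$. Now apply Lemma~\ref{surg}.
\end{proof}

Lemma~\ref{arith} is proved in the Appendix. The next proof is an induction on weight, in the style of Chen's power series connections \cite{Ch77}.

\begin{proof}[Proof of Lemma~\ref{ext}]
Let $(\LL(V),\partial)$ be the model of $C'$, and let $\{v_i\}$ be a homogeneous basis of $V$. Triangulate $(C,M)$. The restriction $A(C)\to A(M)$ is onto; denote its kernel by $A(C,M)$. Let $\tau\in A(M)\otimes\LL(V)$ represent the inclusion $M\to C'$.

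It suffices to extend $\tau$ to a Maurer--Cartan element on $C$. Indeed, this gives a map $C\to C'_\Q$ fixed on $M$. It is an isomorphism in rational homology because $K(C)=K(C')$.

For any extension $\sigma\in A(C)\otimes\LL(V)$ of $\tau$ of degree $-1$, put
\[
R=(\dd+\partial)\sigma+\tfrac12[\sigma,\sigma]\in A(C,M)\otimes\LL(V).
\]
This element has degree $-2$ and satisfies the Bianchi identity
\begin{equation}\label{bianchi}
(\dd+\partial)R+[\sigma,R]=0.
\end{equation}

(1) \emph{Weight one.} The spaces $H^*(C)$ and $H^*(C')$ inject into $H^*(M)$ with the same image. So we can choose $\sigma_1=\sum\alpha_i\otimes v_i$, where the $\alpha_i$ are closed and represent a basis of $\tilde H^*(C)$. Then $R_1=0$.

Let $\int$ denote integration over $C$, taken to be zero on forms of degree less than $m$. It vanishes on $\dd A(C,M)$. By duality there are closed forms $\beta_i\in A(C,M)$ of degrees $m-1-|v_i|$ with $\int\alpha_i\beta_j=\delta_{ij}$. They represent a basis of $H^{<m}(C,M)$. The map $H^*(C,M)\to H^*(C)$ is zero, so each $\beta_i$ is exact in $A(C)$. Therefore $\int\beta_i\beta_j=0$.

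Now suppose that $R_j=0$ for $j<r$, where $r\ge2$. We remove $R_r$ in two steps.

(2) \emph{Making $\int R_r=0$.} Replace $\sigma$ by $\sigma+\zeta$, where $\zeta=\sum\beta_i\otimes\zeta_i$ and $\zeta_i\in\LL^{r-1}(V)$ has degree $m-2-|v_i|$. Then $R$ changes by
\[
\partial\zeta+[\sigma,\zeta]+\tfrac12[\zeta,\zeta],
\]
which has weight at least $r$. The first and last terms have integral zero. Hence $\int R_r$ changes by $\sum\pm[v_i,\zeta_i]$. Every element of $\LL^r(V)_{m-2}$ has this form, so we can achieve $\int R_r=0$. If $r=2$, the forms $\alpha_i$ change, but they stay closed and keep their cohomology classes.

(3) \emph{Making $R_r=0$.} The weight $r$ part of \eqref{bianchi} says that $\dd R_r=0$. By step (2) we can write
\[
[R_r]=\sum[\beta_i]\otimes\lambda_i\in H^*(C,M)\otimes\LL^r(V),\qquad|\lambda_i|=m-3-|v_i|.
\]
Let $\partial_1$ be the part of $\partial$ that raises weight by one. The weight $r+1$ part of \eqref{bianchi} is
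\[
\dd R_{r+1}+\partial_1R_r+[\sigma_1,R_r]=0.
\]
Integrate it over $C$. The first term gives zero by the Stokes formula, and the second by step (2). Thus $\sum\pm[v_i,\lambda_i]=0$, that is, $\sum\pm v_i\otimes\lambda_i\in D^r(V)=0$.

So all $\lambda_i$ vanish, and $R_r=\dd\eta$ for some $\eta\in A(C,M)\otimes\LL^r(V)$. Replacing $\sigma$ by $\sigma-\eta$ removes $R_r$ and does not affect lower weights.

An element of degree $-2$ has weight at most $m-2$, so the process terminates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{surg}]
Consider the surgery exact sequence \cite[Chapter 10]{Wa70}
\[
L_{m+1}(\Z)\to\mathcal S(C)\to[C/M,G/O]\to L_m(\Z).
\]
The first group acts through the finite group $bP_{m+1}$ \cite{KM63}.

The inclusion of $T$ into $S^m$ is null-homotopic, so $C/M=S^m/T\simeq S^m\vee\Sigma T$. Extending a normal map by the identity of $T$ does not change its surgery obstruction. Hence the last arrow is the composition
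\[
[C/M,G/O]\to\pi_m(G/O)\to L_m(\Z),
\]
whose second map has finite kernel \cite{KM63}. So the kernel of the last arrow is the sum of $[\Sigma T,G/O]$ and a finite group.

Cup products vanish in $C/M$, so Pontryagin classes are additive there. The homotopy groups of $G$ are finite. Therefore the Pontryagin classes map the finitely generated group $[\Sigma T,G/O]$, with finite kernel, onto a lattice in $\bigoplus\tilde H^{4i}(\Sigma T)=\bigoplus_{4i<m}H^{4i}(C,M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
The case $n=1$, $m=4$ holds by general position, so let $m\ge5$.

(1) \emph{The normal data.} An embedding determines a triple $(\nu,\theta,\xi)$. Here $\nu$ is the oriented normal bundle and $\theta$ is the stable trivialization of $\mathrm TN\oplus\nu$ coming from $S^m$. The class $\xi\in H^{k-1}(S\nu;\Z)$ is the restriction to the sphere bundle of the generator of $H^{k-1}(C;\Z)$. It takes the value $1$ on the fiber. We claim that there are finitely many such triples up to isomorphism.

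Let $B$ be the homotopy fiber of the Euler class $BSO(k)\to K(\Z,k)$. A lift of $\nu$ to $B$ determines a class in $H^{k-1}(S\nu;\Z)$ with value $1$ on the fiber. Changing the lift by $c\in H^{k-1}(N;\Z)$ changes this class by the pullback of $\pm c$. By the Gysin sequence, every such class arises. Hence every triple comes from a lift to $B$ of the stable normal bundle $N\to BSO$.

The homotopy fiber of $B\to BSO$ is simply connected. Its homotopy groups are finitely generated, and they are infinite only in degrees $4i-1\ge2k-1$. By (A) and obstruction theory there are finitely many lifts, which proves the claim.

So we may fix the triple. The exteriors are then fillings of $M=S\nu$ with homotopic framings $\theta(C)$ and with $K(C)_{k-1}=\ker\xi$.

(2) \emph{The kernel $K(C)$.} Let $0<d<m-1$. By \eqref{MV}, the group $K(C)_d$ is the image of a section $s:H_d(N;\Z)\to H_d(M;\Z)$ of the projection. Let $s'$ be the section given by a second embedding, and pass to rational coefficients.

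Put $I=\ker(H_*(M)\to H_*(N))$. Both $I$ and $K(C)$ are isotropic for the intersection form of $M$, and they are complementary in the degrees under consideration. So $I_d$ pairs perfectly with $K(C)_{d'}$, where $d'=m-1-d$. The difference $s'-s$ takes values in $I$. It is therefore determined by the form
\[
\beta(z,z')=(s'z-sz)\cdot sz',\qquad z\in H_d(N),\quad z'\in H_{d'}(N).
\]
Expanding $s'z\cdot s'z'=0$ gives $\beta(z,z')=-(-1)^{dd'}\beta(z',z)$. Moreover $s'=s$ in degree $k-1$, so $\beta$ vanishes for $(d,d')=(k-1,n)$. Now (B$'$) implies $\beta=0$.

Thus the integral sections differ by homomorphisms to the torsion of $H_*(M;\Z)$. So there are finitely many possibilities for $K(C)$.

(3) By (C) and Theorem~\ref{fill}, the exteriors fall into finitely many classes under diffeomorphisms fixed on $S\nu$. Such a diffeomorphism extends by the identity of the disc bundle to an orientation-preserving diffeomorphism of $S^m$. Hence the corresponding embeddings are isotopic.
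\end{proof}

\section{Infinite families}

In this section we prove Theorem~\ref{main}(b). Let $T\subset S^m$ be a compact submanifold of codimension zero and $f:T\to S^m$ an orientation-preserving embedding. Using the standard stable framing of $S^m$, regard the derivative of $f$ as a map $Df:T\to SO$. The class
\[
\rho_i(f)=(Df)^*\omega_i\in H^{4i-1}(T)
\]
is an isotopy invariant of $f$.

\begin{lemma}\label{reframe}
Let $C$ be a filling of $M$, and let $T$ be the closure of its complement. Suppose that $H^{4i-1}(T)\ne0$. Then there are orientation-preserving embeddings $f_1,f_2,\ldots:T\to S^m$ with distinct classes $\rho_i(f_t)$, whose exteriors are homotopy equivalent to $C$ by maps fixed on $M$.
\end{lemma}

\begin{proof}
We have $4i<m$ and $H^{4i}(C,M)\cong H^{4i-1}(T)\ne0$. Lemma~\ref{surg} gives structures $h_t:C_t\to C$ with distinct $\mathrm p_i(h_t)$. Each $T\cup_MC_t$ is a homotopy sphere. Taking a connected sum inside $C_t$ with its inverse makes it diffeomorphic to $S^m$ and does not change $\mathrm p_i(h_t)$. This gives $f_t$. By \eqref{pont}, $\mathrm p_i(h_t)=\pm\delta(\rho_i(f_t)|_M)$.
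\end{proof}

\begin{lemma}\label{span}
Let $N$ be an $n$-manifold built from spheres and $1\le d\le n$. Then $H^d(N)$ is spanned by pullbacks of the generator under embeddings $N\to S^d\times\R^{n+1-d}$. In particular, $N$ embeds into $\R^{n+1}$.
\end{lemma}

\begin{proof}
This is clear for a sphere. For $N_1\#N_2$, take such an embedding of one summand and add the other summand inside a small ball.

For a product, put $X_d=S^d$ for $d>0$, and let $X_0$ be a point. Take embeddings $N_a\to X_{d_a}\times\R^{n_a+1-d_a}$ for $a=1,2$, where $0\le d_a\le n_a$. They extend to embeddings of $N_a\times\R$. With $d=d_1+d_2$ we obtain
\[
N_1\times N_2\to N_1\times X_{d_2}\times\R^{n_2+1-d_2}\to X_{d_1}\times X_{d_2}\times\R^{n+1-d}.
\]
If $d_1,d_2>0$, compose this with the map given by an embedding
\[
S^{d_1}\times S^{d_2}\times\R\to\R^{d+1}-0\cong S^d\times\R
\]
whose image surrounds the origin. The generator pulls back to the product of the two given classes, up to sign. The K\"unneth formula completes the proof.
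\end{proof}

\textbf{Flat embeddings.} Suppose that $N\subset S^{n+1}\subset S^m$. Then $N$ is the regular zero set of a map $S^m\to\R^k$, formed by a defining function and the last $k-1$ coordinates. Choose a tubular neighborhood $T=N\times D^k$ on which this map is a multiple of the projection. Let $C_0$ be the exterior and $\epsilon\in S^{k-1}$ the last basis vector. Then:
\begin{itemize}
\item[(F1)] $C_0$ is homotopy equivalent to a suspension, because $N\subset S^{m-1}$;
\item[(F2)] the \emph{longitude} $l:N\to N\times\epsilon\subset C_0$ is null-homotopic, because it lies in an open hemisphere that misses $N$;
\item[(F3)] the projection $N\times S^{k-1}\to S^{k-1}$ extends to $C_0$.
\end{itemize}

Let $f,f':T\to S^m$ be orientation-preserving embeddings with isotopic restrictions to $N$. By uniqueness of tubular neighborhoods, there are a map $g:N\to SO(k)$ and a diffeomorphism $h$ of $S^m$, isotopic to the identity, such that
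\begin{equation}\label{tube}
hf'(x,y)=f(x,g(x)y).
\end{equation}
In this situation we put $\gamma(x)=g(x)\epsilon$, so that $\gamma:N\to S^{k-1}$.

\begin{proof}[Proof of Theorem~\ref{main}(b) when \textup{(A)} fails]
Let $b_{4i-1}\ne0$, where $4i-1\ge2k-3$. Apply Lemma~\ref{reframe} to a flat embedding of $N$. The exteriors of the resulting embeddings $f_t$ satisfy (F2) and (F3).

Suppose that \eqref{tube} holds for $f=f_t$ and $f'=f_{t'}$. By (F2) for $f_{t'}$, the map $x\mapsto f_t(x,\gamma(x))$ is null-homotopic in the exterior of $f_t$. By (F3), $\gamma$ is null-homotopic. Thus $g$ deforms into $SO(k-1)$.

Since $2i\ge k-1$, the $i$-th Pontryagin class on $BSO(k-1)$ is zero or the square of the Euler class. In both cases its suspension vanishes, so $g^*\omega_i=0$. Hence
\[
\rho_i(f_{t'})=\rho_i(f_t)+g^*\omega_i=\rho_i(f_t),
\]
and $t=t'$.
\end{proof}

For the remaining case we use the exactness of the Haefliger sequence \cite[Theorem 1.3]{Hae66C} (see also \cite[\S2.1]{CFS14}) in the following form.

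\begin{theorem}[Haefliger]\label{links}
Let $1\le d_1,\dots,d_s\le m-3$ and $e_i=m-1-d_i$. Let $\iota_i:S^{e_i}\to\bigvee_jS^{e_j}$ be the inclusions. Suppose that $\Lambda_i\in\pi_{d_i}(\bigvee_jS^{e_j})$ projects to zero in $\pi_{d_i}(S^{e_i})$ for each $i$, and that $\sum[\Lambda_i,\iota_i]=0$. Then there is a link $\bigsqcup S^{d_i}\to S^m$ with unknotted components whose standard longitudes represent the classes $\pm\Lambda_i$ in the complement. Here the $\iota_j$ are identified with the meridians.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}(b) when \textup{(A)} holds and \textup{(B)} or \textup{(C)} fails]
\

(1) \emph{The algebraic data.} Choose a basis of $V=V_N$ among the classes of Lemma~\ref{span}. The spaces $D^r(V)$ are graded by the number of occurrences of each basis element. Choose a nonzero element
\[
w=\sum_{i=1}^sv_i\otimes\lambda_i\in D^r(V)
\]
that is homogeneous for this grading, where $v_1,\dots,v_s$ are the basis elements occurring in $w$. If $r=1$ and $k$ is even, we can and do require that all $v_i$ lie in $V_N^+$.

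Put $e_i=|v_i|+1$ and $d_i=m-1-e_i$, so that $v_i\in H^{d_i}(N)$. Order the indices so that $e_1\ge\dots\ge e_s$. Since $w$ has degree $m-3$, we have $2\le d_i,e_i\le m-3$. Also $e_1+e_i\le m-1$ for $i\ge2$, with equality only if $r=1$ and $s=2$.

(2) \emph{A trivial link in the complement of $N$.} Take an embedding $N\to S^{d_1}\times\R^{n+1-d_1}$ that gives $v_1$. Identify its target with a tubular neighborhood of a great sphere $S^{d_1}\subset S^{n+1}$. We obtain a flat embedding $N\subset S^m$. The great sphere $\Sigma_1\subset S^m$ orthogonal to $S^{d_1}$ has dimension $e_1$, misses $N$, and represents $\pm v_1$.

By (F1), a nonzero multiple of each $v_i$ is spherical in $C_0$. For $i\ge2$ represent such multiples by spheres $\Sigma_i$. By general position, all the $\Sigma_i$ can be taken embedded and disjoint. Rescale the $v_i$ so that $[\Sigma_i]=v_i$.

We can make the link $\bigsqcup\Sigma_i$ trivial in $S^m$. This is clear if $s=1$. If $e_1+e_2\le m-2$, the spheres $\Sigma_2,\dots,\Sigma_s$ are null-homotopic in $S^m-\Sigma_1\simeq S^{d_1}$. Since $2e_2+2\le m$, general position applies.

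If $e_1+e_2=m-1$, tube $\Sigma_2$ to small meridians of $\Sigma_1$ until the linking number is zero. This does not change its class in $C_0$, and it makes $\Sigma_2$ null-homotopic in $S^m-\Sigma_1$. Now use the fact that homotopic embeddings of $S^e$, $e\ge2$, into a simply connected manifold of dimension at least $2e+1$ are isotopic \cite{Hae61}.

Join the $\Sigma_i$ by $s-1$ arcs missing $N$, and let $Y_0$ be a thin regular neighborhood of the union. Then
\[
S^m=Z\cup Y_0,\qquad Z=\natural_i\,(S^{d_i}\times D^{e_i+1}),\qquad T\subset\operatorname{Int}Z.
\]
The sphere $u_i=S^{d_i}\times*\subset\partial Z$ bounds a disc in $Y_0$. The sphere $*\times S^{e_i}\subset\partial Z$ bounds a disc in $Z$ and is homotopic to $\Sigma_i$ in $Y_0$. We denote it by $v_i$ as well.

(3) \emph{Re-embedding $Z$.} We claim that, for some $c\ne0$ and all integers $t\ge1$, there are orientation-preserving embeddings $j_t:Z\to S^m$ whose exteriors $Y_t$ satisfy
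\begin{equation}\label{long}
u_i=\pm tc\,\lambda_i(v_1,\dots,v_s)\quad\text{in }\pi_{d_i}(Y_t)\otimes\Q .
\end{equation}

Let $s\ge2$. Each $\lambda_i$ involves a generator other than $v_i$, so it projects to zero in $\LL(v_i)$. Also $\sum[v_i,\lambda_i]=0$. Hence a common multiple of the classes $\pm\lambda_i$ lifts to integral classes satisfying the hypotheses of Theorem~\ref{links}. Realize $t$ times these classes by a link, frame its components in the standard way, and join them by arcs. This gives $j_t$. Removing the arcs does not change the homotopy groups of the complement in degrees at most $m-3$.

Let $s=1$. Then either $w$ is a multiple of $v_1\otimes v_1$ with $|v_1|$ even, or it is a multiple of $v_1\otimes[v_1,v_1]$ with $|v_1|$ odd. In the second case $d_1=2|v_1|+1$ contradicts (A). In the first case $d_1=e_1$ is odd. Twist $Z=S^{d_1}\times D^{d_1+1}$ by $t$ times the clutching map $S^{d_1}\to SO(d_1+1)$ of the tangent bundle of $S^{d_1+1}$. Then $u_1=\pm2tv_1$. This proves the claim.

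Put $f_t=j_t|_T$. Let $C_t$ be its exterior and $l_t:N\to C_t$ its longitude.

(4) \emph{Computation of $\mu_r(l_t)$.} The manifold $W=Z-\operatorname{Int}T$ is simply connected, and $C_t=W\cup_{\partial Z}Y_t$ for $t\ge0$. By the Mayer--Vietoris sequence,
\[
\tilde H_j(W)=\tilde H_j(C_t)\oplus\tilde H_j(Z)\qquad\text{for }j\le m-2.
\]
So in degrees at most $m-3$ we have $V(W)=V\oplus U$. Here $U$ has basis $u_1,\dots,u_s$, and $V$ consists of the classes that vanish in $Z$. The linking numbers of these classes with cycles of $N$ can be computed inside $Z$. Hence the resulting identifications $V=V(C_t)=V_N$ agree for all $t$.

Choose the generators of $L_W$ so that $u_i$ and $v_i$ are cycles representing the spheres with these names. Let $\psi_t:L_W\to L_{C_t}$ model the inclusion. Its restriction to $\LL(V)$ is an isomorphism of graded Lie algebras. So we may write $L_{C_t}=(\LL(V),\partial_t)$, with $\psi_t$ the identity on $V$. Let $J\subset L_W$ be the ideal generated by $U$.

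By (F1), $\partial_0=0$. Since $u_i$ is null-homotopic in $C_0$, it follows that $\psi_0u_i=0$. Thus $\ker\psi_0=J$ in degrees at most $m-3$, and $\partial V\subset J\cap\LL^{\ge2}$. By \eqref{long},
\[
\psi_tu_i=\pm tc\,\lambda_i+\partial_tz_i\qquad\text{for some }z_i\in\LL(V).
\]
Suppose that $\partial_tV\subset\LL^{\ge j}$, where $2\le j\le r$. Then $\psi_tU\subset\LL^{\ge j}$, and so $\partial_tV=\psi_t\partial V\subset\LL^{\ge j+1}$. By induction,
\begin{equation}\label{lead}
\partial_tV\subset\LL^{>r},\qquad\psi_tu_i\equiv\pm tc\,\lambda_i\pmod{\LL^{>r}}.
\end{equation}

Represent the longitude $N\to W$ by $\tau\in A(N)\otimes L_W$. By (F2), $\psi_0\tau$ is gauge equivalent to zero. The map $\psi_0$ is onto, so we can lift the gauge transformation and assume that $\psi_0\tau=0$. Then $\tau\in A(N)\otimes J$, and $\tau_1=\sum\alpha_i\otimes u_i$.

The classes $[\alpha_i]$ are the restrictions to $N$ of a basis of $\tilde H^*(Z)$. They are Alexander dual to the classes $\pm[\Sigma_i]$, so they are linearly independent. Apply $\psi_t$ to $\tau$. By \eqref{lead}, the map $l_t$ has order at least $r$, and
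\[
\mu_r(l_t)=tc\sum\pm[\alpha_i]\otimes\lambda_i .
\]
These classes are distinct for distinct $t\ge1$.

(5) \emph{The embeddings $f_t|_N$ are pairwise non-isotopic.} Suppose that \eqref{tube} holds for $f=f_t$ and $f'=f_{t'}$. Then $h:C_{t'}\to C_t$ induces the identity of $V_N$, and
\[
hl_{t'}(x)=f_t(x,\gamma(x)).
\]
We show that $\gamma:N\to S^{k-1}_\Q$ is null-homotopic.

If $k$ is odd, the map $SO(k)\to S^{k-1}$ is zero on $H^{k-1}$, and hence so is $\gamma$. The only remaining obstruction lies in $H^{2k-3}(N)$, which vanishes by (A).

If $k$ is even, then $l_t$ and $l_{t'}$ are zero on $H_{k-1}(N)$. This is clear for $r\ge2$, and for $r=1$ it holds because all $v_i$ lie in $V_N^+$. On $H_{k-1}(N)$ the maps induced by $hl_{t'}$ and $l_t$ differ by $\gamma_*$ times the meridian. So $\gamma_*=0$, which suffices because $S^{k-1}_\Q=K(\Q,k-1)$.

The map $N\times S^{k-1}\to(C_t)_\Q$ extends over $N\times S^{k-1}_\Q$ by obstruction theory. Hence $hl_{t'}$ and $l_t$ are homotopic in $(C_t)_\Q$. By Proposition~\ref{mu} and step (4), $t=t'$.
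\end{proof}

This completes the proof of Theorem~\ref{main} modulo Lemma~\ref{arith}.

\section{The finiteness criterion}

\begin{proof}[Proof of Theorem~\ref{tori}(a)]
Apply Theorem~\ref{main} to $N=S^p\times S^q$. Condition (i) says that (A) fails. So assume (A). We show that (B) or (C) fails exactly when (ii) or (iii) holds.

The space $V_N$ has a basis $x,y,z$ of degrees $k-2$, $k+p-2$, $k+q-2$. Split $\bigoplus_rD^r(V_N)$ according to the number of occurrences of each letter. We have $|z|\ge|y|$ and $|y|+|z|>m-3$. So only the following types can occur. Recall that $\LL(v)$ is spanned by $v$ and, for odd $|v|$, by $[v,v]$.

(1) \emph{Type $x^i$.} The kernel of the bracket is nonzero only for $i=2$ with $k$ even, and for $i=3$ with $k$ odd. The first case is ignored by (B). In the second case $p+q=2k-3$, contrary to (A).

(2) \emph{Types $x^iy$ and $x^iz$.} The component of $\LL(x,y)$ of type $x^iy$ is one-dimensional for every $i\ge0$. So the kernel has dimension $\dim\LL^i(x)$. For $i=1$ the degree condition is $q=k-1$, and this violates (B) exactly when $k$ is odd. For $i=2$ and $k$ odd it is $q=2k-3$, contrary to (A). The type $x^iz$ is the same with $p$ in place of $q$. These types give (ii).

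(3) \emph{Type $y^j$.} The kernel is nonzero only for $j=2$ with $k+p$ even, and for $j=3$ with $k+p$ odd. In the second case $q=2|y|+1$, contrary to (A). The first case violates (B) and gives the point $(0,2)$ in (iii).

(4) \emph{Type $x^iy^j$ with $i\ge1$, $j\ge2$.} The dimension of the kernel is the multiplicity $m(i,j)$ of \cite[Theorem 1.9]{CFS14}. By \cite[Theorem 1.5 and \S2.3]{CFS14}, it is positive exactly when $(i,j)\in FCS(k,k+p)$. These types give the remaining points in (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tori}(b,c)]
(1) \emph{Case $k=2$, and case $k=p=1$.} For each $d\ge1$ there are infinitely many non-isomorphic groups of knots $S^d\subset S^{d+2}$; take iterated spins of torus knots. For $k=2$ the complement of the standard torus has infinite cyclic fundamental group, generated by the meridian. So its connected sum with a knot has the group of that knot. For $k=p=1$ take the boundaries of tubular neighborhoods of knots $S^q\subset S^{q+2}$.

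From now on $k=1$ and $2\le p\le q$, so $m\ge5$. By the van Kampen theorem, both sides of an embedded $N=S^p\times S^q$ are simply connected. They are fillings of $N$ and of $-N$. By \eqref{MV}, their kernels in degrees $p,q$ are complementary isotropic summands of $\Z^2$, each of rank one.

(2) \emph{Case $p=q$ odd.} Let $g:S^p\to SO(p+1)$ be the clutching map of the tangent bundle of $S^{p+1}$. The diffeomorphism $(x,y)\mapsto(x,g(x)y)$ acts on $H_p(N;\Z)$ by a nontrivial transvection. Composing the standard embedding with its powers gives infinitely many different pairs of kernels.

(3) \emph{Case $d=4i-1\in\{p,q\}$.} Apply Lemma~\ref{reframe} to the standard $T=S^d\times D^{m-d}$, whose boundary is $N$. The classes $\rho_i(f_t)|_N$ are distinct, because $H^d(T)$ injects into $H^d(N)$. They are isotopy invariants of $f_t|_N$, since the positive unit normal to a hypersurface is unique.

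(4) \emph{The remaining cases.} Now $p<q$, or $p=q$ is even. So there are only two homogeneous isotropic summands of rank one. The stable framings of $N-\mathrm{pt}$ correspond to the elements of $\pi_p(SO)\oplus\pi_q(SO)$, which is finite.

For either side $C$, the space $V(C)$ has one generator, of degree $p-1$ or $q-1$. If $D^r(V(C))\ne0$ for some $r\ge2$, this degree is odd and equals $(p+q-2)/3$. That forces $p$ to be even and $q=2p-1\equiv3\pmod4$, which is excluded. Thus Theorem~\ref{fill} applies to both sides, and $E^m(N)$ is finite.
\end{proof}

\begin{proof}[Verification of the Example in \S1]
Let $p=1$ and $k=3$. Condition (i) holds exactly for $q\equiv2,3\pmod4$, and (ii) only for $q=2$. The equation in (iii) is $i+2j=q+1$. In $F(3,4)$ it has the solution $(3,(q-2)/2)$ for even $q\ge8$, and $(4,(q-3)/2)$ for odd $q\ge13$. By inspection it has none for $q=1,4,5,9$.

For $p=q$ the equation in (iii) has no solution with $j\ge2$. If moreover $p\equiv1\pmod4$, then (i) and (ii) fail as well.
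\end{proof}

\section{Concluding remarks}

Theorem~\ref{main}(b) does not extend to all manifolds that embed into $S^m$.

\begin{example}
For $N=\mathbb CP^2$ and $m=7$ condition (B) fails, since $k=3$ and $b_2b_4\ne0$. Nevertheless $E^7(\mathbb CP^2)$ has exactly two elements \cite{ASk10}.
\end{example}

\textbf{Further investigation.} The following questions are not answered here.

(i) Is there an algorithm that decides the finiteness of $E^m(N)$ for an arbitrary closed $N$ in codimension at least $3$?

(ii) Does Theorem~\ref{main}(b) hold for compact connected Lie groups, whenever they embed into $S^m$?

(iii) How many elements does $E^m(S^p\times S^q)$ have when it is finite and $m\le2p+q+2$? The cases $E^8(S^1\times S^4)$ and $E^9(S^1\times S^5)$ are natural starting points.

\appendix
\section{From rational to integral homotopy type}

Here we prove Lemma~\ref{arith}. It is a relative version of a finiteness theorem of Sullivan \cite[\S10]{Sul77}. Related results on automorphisms relative to a simply connected subcomplex are in \cite{ES20}; our $M$ need not be simply connected.

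Let $P$ be a simply connected complex with finitely many nonzero homotopy groups, all finitely generated. We use the following known facts.

\begin{itemize}
\item[(S1)] The group of homotopy classes of self-equivalences of $P_\Q$ is a linear algebraic group over $\Q$, a quotient of the automorphism group of the minimal Sullivan model. The self-equivalences of $P$ give an arithmetic subgroup \cite[Theorem 10.3]{Sul77}, \cite{Wi76}. In particular, every unipotent element has a positive power in this subgroup.
\item[(S2)] The map $[M,P]\to[M,P_\Q]$ is finite-to-one \cite[Theorem 10.2]{Sul77}, \cite[\S II.5]{HMR75}.
\item[(S3)] For any $a:M\to P$, every element of $\pi_1(\operatorname{Map}(M,P_\Q),a)$ has a positive power that comes from $\pi_1(\operatorname{Map}(M,P),a)$ \cite[\S II.3]{HMR75}.
\item[(S4)] A group of unipotent operators on a finite-dimensional vector space is unitriangular in some basis (Kolchin), and hence nilpotent. In a nilpotent group, the elements having a positive power in a given subgroup form a subgroup (P.~Hall).
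\end{itemize}

\begin{lemma}\label{orbits}
Let $U$ be a group of unipotent operators on a finite-dimensional rational vector space, and let $\Lambda$ be a lattice in this space. Suppose that a subgroup $\Gamma\subset U$ preserves $\Lambda$ and contains a positive power of each element of $U$. Then each $U$-orbit meets $\Lambda$ in finitely many $\Gamma$-orbits.
\end{lemma}

\begin{proof}
Use induction on the dimension. By (S4) there is a line $\ell$ fixed pointwise by $U$. By the inductive hypothesis for the quotient by $\ell$, it suffices to consider one set $Uv\cap\Lambda\cap(v+\ell)$ with $v\in\Lambda$.

The stabilizer of $v+\ell$ in $U$ acts on it by translations. If they are all trivial, the set is $\{v\}$. Otherwise some element of $\Gamma$ acts by a nontrivial translation. It has finitely many orbits in $v+(\Lambda\cap\ell)$.
\end{proof}

\begin{lemma}\label{powers}
Suppose that $P\supset M$, that $\pi_i(P)=0$ for $i\ge j$, and that $H_i(M)\to H_i(P)$ is onto for $i<j$. Let $U$ and $\Gamma$ be the groups of operators on $H_{j+1}(P,M)$ induced by the self-equivalences of $P_\Q$ and of $P$, respectively, that are fixed on $M$. Then every element of $U$ is unipotent and has a positive power in $\Gamma$.
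\end{lemma}

\begin{proof}
Let $u$ be a self-equivalence of $P_\Q$ fixed on $M$. It acts trivially on $H^{<j}(P)$. Represent it by an automorphism of the minimal Sullivan model, whose generators have degrees less than $j$.

We show by induction that this automorphism is unipotent in each degree. Suppose this holds on the subalgebra generated in degrees less than $i$, and let $z$ be a generator of degree $i$. For large $a$ the element $(u-1)^az$ is closed. Then $(u-1)^{a+1}z$ is exact, hence decomposable, and it is killed by a further power of $u-1$. Thus $u$ is unipotent on the model, on $H_*(P)$ and on $H_*(P,M)$.

By (S1), $u^t\simeq\gamma_\Q$ for some $t>0$ and some self-equivalence $\gamma$ of $P$. The maps $\gamma^i|_M$ are all rationally homotopic to the inclusion. By (S2), after passing to a power, $\gamma|_M$ is homotopic to the inclusion. So we may assume that $\gamma$ is fixed on $M$.

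Then $w=u^t\gamma_\Q^{-1}$ is fixed on $M$ and freely homotopic to the identity. The homotopy restricts to a loop $\Phi:M\times S^1\to P_\Q$, and
\[
w_*z=z\pm\Phi_*(\partial z\times[S^1])\qquad\text{for }z\in H_{j+1}(P,M).
\]
The last term is additive in $\Phi$ and has zero boundary. So $w_*^c$ is given by the same formula with the loop $\Phi^c$. By (S3), for some $c>0$ this loop comes from $P$. Extend it to a homotopy of $P$ starting at the identity. The end of this homotopy shows that $w_*^c\in\Gamma$.

By (S4), a positive power of $u_*^t=w_*\gamma_*$ lies in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{arith}]
Let $K$ be the common kernel. We show by induction on $j$ that the Postnikov sections $P_jC$ of our fillings fall into finitely many homotopy types relative to $M$. For $j=1$ they are contractible.

For the inductive step it suffices to consider the fillings with a given section $P=P_{j-1}C\supset M$. For each of them choose a $j$-connected map $\varphi:C\to P$ fixed on $M$. Put $G=H_{j+1}(P,M;\Z)$.

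(1) \emph{The next section is determined by a homomorphism, up to finite ambiguity.} The boundary map identifies $H_{i+1}(C,M;\Z)$ with $K_i$ for every $i$. Hence $\varphi$ is injective on $H_*(C,M;\Z)$, and it induces a homomorphism
\[
s_\varphi:K_j=H_{j+1}(C,M;\Z)\to G.
\]
The exact sequence of the triple $(P,C,M)$ and the relative Hurewicz theorem give
\[
\pi_j(C)\cong\pi_{j+1}(P,C)\cong H_{j+1}(P,C;\Z)\cong\operatorname{coker}s_\varphi .
\]
The fundamental class of the pair $(P,C)$ restricts to a class
\[
\kappa\in H^{j+1}(P,M;\operatorname{coker}s_\varphi).
\]
This relative $k$-invariant determines $P_jC$ together with the map from $M$. It induces the projection $G\to\operatorname{coker}s_\varphi$. By the universal coefficient theorem, only finitely many classes do so, because $\operatorname{Ext}$ of finitely generated abelian groups is finite.

So it suffices to choose the maps $\varphi$ in such a way that $s_\varphi$ takes finitely many values. Since $G$ has finite torsion, it is enough to achieve this for $s_\varphi\otimes\Q$.

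(2) \emph{Normalizing the homomorphism.} The groups $\Gamma\subset U$ of Lemma~\ref{powers} act on $\operatorname{Hom}(K_j,G\otimes\Q)$ by composition. A rational equivalence of fillings induces a self-equivalence of $P_\Q$ fixed on $M$. Hence all the elements $s_\varphi\otimes\Q$ lie in one $U$-orbit.

They also lie in the $\Gamma$-invariant lattice coming from $\operatorname{Hom}(K_j,G)$. By Lemmas \ref{powers} and \ref{orbits}, they lie in finitely many $\Gamma$-orbits. Composing $\varphi$ with self-equivalences of $P$ fixed on $M$ moves $s_\varphi\otimes\Q$ through its whole $\Gamma$-orbit. This completes the inductive step.

(3) Finally, suppose that $P_mC\simeq P_mC'$ relative to $M$. Since $\dim C=m$, the map $C\to P_mC'$ lifts to a map $C\to C'$ fixed on $M$. It is an isomorphism in integral homology because $K(C)=K(C')$. Both spaces are simply connected, so it is a homotopy equivalence.
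\end{proof}

\end{document}
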